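\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf E}
\newcommand{\X}{\mathbf X}
\newcommand{\R}{\mathbf R}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{A short proof of the optimal rate of convergence\\ of expected spectral distributions\\ to the semi-circular law, under four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
G\"otze and Tikhomirov showed that the expected spectral distribution of a Wigner matrix with $4+\eps$ bounded moments lies within Kolmogorov distance $O(n^{-1})$ of the semi-circular law. We give a short proof, which needs four moments only. The matrix is built one row at a time while the spectral parameter moves along a straight line. The entries are not truncated, and the spectral edges need no separate treatment.
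\end{abstract}

\section{Introduction}
Let $X_{jk}$, $1\le j\le k\le n$, be independent real random variables with $\E X_{jk}=0$ and $\E X_{jk}^2=1$. Their laws may depend on $j,k$ and $n$. Put $X_{kj}=X_{jk}$ and
\[
\X=(X_{jk})_{j,k=1}^n,\qquad \mathbf W=n^{-1/2}\X .
\]
Write $F_n(x)$ for the expected proportion of eigenvalues of $\mathbf W$ in $(-\infty,x]$, and $G$ for the distribution function with density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. We study $\Delta_n=\sup_x|F_n(x)-G(x)|$. After treating eight moments in \cite{GT1}, G\"otze and Tikhomirov obtained the following result.

\begin{thm}[\cite{GT2}]\label{old}
If $\max_{j,k}\E|X_{jk}|^{4+\varkappa}\le\mu_{4+\varkappa}$ for some $0<\varkappa\le4$, then $\Delta_n\le Cn^{-1}$, where $C$ depends only on $\varkappa$ and $\mu_{4+\varkappa}$.
\end{thm}

We prove it in the following form, which contains Theorem \ref{old} by H\"older's inequality.

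\begin{thm}\label{main}
If $\max_{j,k}\E X_{jk}^4\le\mu_4$, then $\Delta_n\le Cn^{-1}$, where $C$ depends only on $\mu_4$.
\end{thm}

From now on we assume the condition of Theorem \ref{main}. All constants $C$, including those implicit in $O(\cdot)$, depend only on $\mu_4$. We work with unnormalized matrices. For $0\le k\le n$ let $\X_k$ be the upper left $k\times k$ corner of $\X$. For $z=u+iv$ with $v>0$ put $\R_k(z)=(\X_k-z)^{-1}$ and
\[
\omega_k(z)=z+k\int\frac{dG(x)}{\sqrt k\,x-z},\qquad
\Lambda_k(z)=z+\Tr\R_k(z)-\omega_k(z),
\]
so that $\Lambda_0=0$. By the quadratic equation for the Stieltjes transform of $G$, the number $\omega_k(z)$ is the unique solution of
\begin{equation}\label{quad}
\omega+k/\omega=z,\qquad |\omega|^2>k .
\end{equation}
An elementary inequality of Pleijel \cite{Pl} reduces Theorem \ref{main} to the next two bounds.

\begin{thm}\label{local}
For all $k\le n$ and all $z$ with $v>0$ we have $\E|\Lambda_k(z)|^2\le Cv^{-2}$.
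\end{thm}

\begin{thm}\label{phase}
If $v\im\omega_n(z)\ge2$, then, with $\arg$ taking values in $(0,\pi)$,
\[
\Big|n\int\arg(z-\sqrt n\,x)\,d(F_n-G)(x)\Big|\le C .
\]
\end{thm}

In the scaling of $\mathbf W$, Theorem \ref{local} is the local semi-circular law with error $O((nv)^{-1})$ in $L^2$, on the whole upper half-plane.

The history of the problem, which starts with Bai \cite{Bai}, is described by G\"otze, Naumov, Tikhomirov and Timushev \cite{GNTT}. They also give a shorter proof of Theorem \ref{old}, stated for identically distributed entries. Under four moments, G\"otze, Naumov and Tikhomirov \cite{GNT} obtained the rate $n^{-1}\log^{12}n$, with high probability, for the empirical distribution function. We are not aware of an earlier proof of Theorem \ref{main}. The arguments in \cite{GT1,GT2,GNTT,GNT} truncate the entries and bound moments of growing order of the resolvent entries by a descent in $v$, as in Cacciapuoti, Maltsev and Schlein \cite{CMS}. They then extract cancellations from the error term of the self-consistent equation.

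The key to avoiding these steps is that a new row enters our formulas only through $\arg S$ and $S'/S$, where $S$ is its Schur complement. These are bounded by $\pi$ and $1/v$, and such bounds are harmless, however large the row or small $|S|$ may be. We follow $\Lambda_k$ along the line $z_k=\omega+k/\omega$, where it is close to a multiple of a martingale. This shows that the best constant $A$ in Theorem \ref{local} satisfies $A\le C+A/2$. Theorem \ref{phase} is a telescoping sum along the same line. Beyond textbook facts we quote only Burkholder's inequality for fourth moments.

Several ideas are borrowed. The method of characteristics goes back to Pastur \cite{Pa}. For matrix diffusions it was used on local scales by Huang and Landon \cite{HL} and by von Soosten and Warzel \cite{SW}, among others; here the role of time is played by the dimension. Row-by-row martingales built from logarithmic derivatives of Schur complements are standard for linear statistics \cite{BS}, and Tao and Vu \cite{TV} followed the log-determinant along the corners of tridiagonal Gaussian models. The first inequality in \eqref{vert} below is the one behind the descent of \cite{CMS}. Pleijel's method was applied to Wigner matrices by Erd\H os and Schr\"oder \cite{ES}.

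\section{Estimation of diagonal resolvent entries}
Let $\mathcal P$ be the class of functions $h(z)=z+a+\int(\lambda-z)^{-1}\nu(d\lambda)$, where $a$ is real and $\nu$ is a finite positive measure on the real line. For $h\in\mathcal P$,
\begin{equation}\label{pick}
|h'(z)|\le1+\int\frac{\nu(d\lambda)}{|\lambda-z|^2}=\frac{\im h(z)}v .
\end{equation}
In particular $|h'/h|\le1/v$, and $v\im h(u+iv)$ increases to infinity with $v$. Integrating $h'/h$ and $h'$ from $z=u+iv$ to $z^*=u+iy$, where $y\ge v$, gives
\begin{equation}\label{vert}
\frac v{|h(z)|}\le\frac y{|h(z^*)|},\qquad v|h(z)-h(z^*)|\le y\im h(z^*).
\end{equation}

For $1\le k\le n$ define
\[
f_k(z)=z+\Tr\R_{k-1}(z),\qquad
S_k(z)=z-X_{kk}+\sum_{i,j<k}X_{ki}X_{kj}[\R_{k-1}(z)]_{ij}.
\]
The functions $\omega_k$, $\omega_k+\Lambda_k$, $f_k$ and $S_k$ belong to $\mathcal P$. Schur's formula and its logarithmic derivative read
\begin{equation}\label{schur}
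S_k=\frac{\det(z-\X_k)}{\det(z-\X_{k-1})}=-\frac1{[\R_k]_{kk}},\qquad
\Lambda_k=f_k-\omega_k-\frac{S_k'}{S_k}.
\end{equation}
We split $S_k=f_k+\eps_{k1}+\eps_{k2}$, where
\[
\eps_{k1}=-X_{kk}+\sum_{j<k}(X_{kj}^2-1)[\R_{k-1}]_{jj},\qquad
\eps_{k2}=\sum_{i\ne j}X_{ki}X_{kj}[\R_{k-1}]_{ij},
\]
and put
\[
D_k=1+\sum_{j<k}|[\R_{k-1}]_{jj}|^2\le1+\Tr|\R_{k-1}|^2=\frac{\im f_k}v .
\]
Let $\E_{k-1}$ denote conditional expectation given $\X_{k-1}$. Then $\E_{k-1}S_k=f_k$, and Lemma \ref{forms} in the Appendix yields
\begin{equation}\label{mom}
\begin{aligned}
\E_{k-1}|\eps_{k1}|^2&\le CD_k,&\E_{k-1}|\eps_{k2}|^4&\le C(\im f_k/v)^2,\\
\E_{k-1}|S_k-f_k|^2&\le C\im f_k/v,\qquad&\E_{k-1}|S_k'-f_k'|^2&\le C\Tr|\R_{k-1}|^4 .
\end{aligned}
\end{equation}

Write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and set
\[
A=1+\max_{k\le n}\ \sup_{z:\,v>0}\ v\|\Lambda_k(z)\|_2 .
\]
Trivially $A\le1+2n<\infty$. Theorem \ref{local} asserts that $A\le C$; until it is proved, all dependence on $A$ is displayed. By \eqref{schur}, $v\|f_k-\omega_k\|_2\le A$. Cauchy's formula on the circle of radius $v/2$ about $z$ then gives $v^2\|f_k'-\omega_k'\|_2\le4A$. Hence
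\begin{equation}\label{Y}
Y_k:=v|f_k-\omega_k|+v^2|f_k'-\omega_k'|\qquad\text{satisfies}\qquad\|Y_k\|_2\le5A .
\end{equation}
The following weak bound is all that we need about individual resolvent entries.

\begin{lem}\label{diag}
For $1\le k\le n$ and $v>0$ we have $\E D_k(z)\le5+CAv^{-2}$.
\end{lem}

\begin{proof}
Let $z^*=u+iy$ with $y\ge v$, and put $a=A/(y\sqrt k)$. At the point $z^*$, by \eqref{mom} and $|\omega_k|\ge\sqrt k$,
\[
\E|S_k-\omega_k|^2\le\frac{A^2}{y^2}+\frac Cy\Big(|\omega_k|+\frac Ay\Big)\le C(a+a^2)|\omega_k|^2 .
\]
Chebyshev's inequality gives $\Pr\{|S_k(z^*)|<\sqrt k/2\}\le Ca$, the case $a>1$ being trivial. Take $y=t\sqrt k/2$ and use \eqref{vert} and \eqref{schur}. We get
\[
\Pr\{v|[\R_k(z)]_{kk}|>t\}\le\frac{CA}{kt}\qquad\text{for }t\ge2v/\sqrt k .
\]
Since $v|[\R_k]_{kk}|\le1$, integration against $2t\,dt$ shows that $v^2\E|[\R_k]_{kk}|^2\le(4v^2+CA)/k$. A permutation of the indices of $\X_k$ does not change $\Lambda_k$, so this bound holds for each diagonal entry of $\R_k$. Summing over the diagonal, with $k-1$ in place of $k$, proves the lemma.
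\end{proof}

\section{Proof of Theorem \ref{local}}
\subsection{The characteristic line}\label{line}
Fix $1\le m\le n$ and a point $z$ with $v\im\omega_m(z)\ge2$. Put $\omega=\omega_m(z)$ and $\sigma=\im\omega/|\omega|$. For $0\le k\le m$ define
\[
z_k=\omega+\frac k\omega,\qquad \ell_k=|\omega|^2-k,\qquad
v_k=\im z_k=\frac{\sigma\ell_k}{|\omega|},\qquad N_k=v_k\im\omega=\sigma^2\ell_k .
\]
Then $z_m=z$ and $\ell_k\ge N_k\ge N_m\ge2$. The identities
\[
\im\omega/v_k=|\omega|^2/\ell_k,\qquad |\omega|^2v_k^2=\ell_kN_k
\]
will be used without comment. The numbers $\ell_k$ have unit spacing, and sums over $k$ are estimated by comparison with integrals in $\ell$.

By \eqref{quad}, $\omega_k(z_k)=\omega$ and $\omega_k'(z_k)=1/J_k$, where $J_k=1-k/\omega^2$. For $k\le j\le m$,
\begin{equation}\label{J}
\sigma\le|J_k|\le2,\qquad |J_j|\le2|J_k|,\qquad \rho_k:=\frac{v_m|J_k|}{v_k|J_m|}\le1 .
\end{equation}
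The first relation holds because $\im(\omega J_k)\ge\im\omega$ and $k<|\omega|^2$. For the others, note that $|\omega^2J_k|^2=\ell_k^2+4k(\im\omega)^2$. Thus $|J_j-J_k|\le\ell_k/|\omega|^2\le|J_k|$, and $|J_k|/\ell_k$ increases with $k$.

From now on $f_k,S_k,\Lambda_k,D_k,Y_k$ and their derivatives are evaluated at $z_k$ unless another argument is shown. In particular $\Lambda_{k-1}=f_k(z_{k-1})-\omega$. When $k$ is fixed we write $f=f_k$, $S=S_k$ and $\R=\R_{k-1}(z_k)$. The step $z_k-z_{k-1}=1/\omega$ has length at most $v_k/N_k\le v_k/2$. So $|\lambda-\zeta|\ge|\lambda-z_k|/2$ for real $\lambda$ and $\zeta$ on the segment $[z_{k-1},z_k]$, whence
\begin{equation}\label{seg}
|f_k'(\zeta)|\le4\im f/v_k,\qquad|f_k''(\zeta)|\le16\Tr|\R|^3,\qquad\zeta\in[z_{k-1},z_k].
\end{equation}

\subsection{Estimation of one step}
For $1\le k\le m$ introduce the event $\mathcal E_k=\{|f_k-\omega|\le\frac12\im\omega\}$ and the quantities
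\[
b_k=\frac4{\ell_k}\min\Big\{3,\frac{Y_k}{N_k}\Big\},\qquad
q_k=\Big(\frac\sigma{|J_k|}+\frac{Y_k}{N_k}+\frac{\ell_kD_k}{|\omega|^2}\Big)^{1/2},\qquad
d_k=\frac{S_k'}{S_k}-\frac{f_k'}{f_k}.
\]
Here $\mathcal E_k$, $b_k$ and $q_k$ are determined by $\X_{k-1}$, and $|d_k|\le2/v_k$ by \eqref{pick}. The factor $q_k$ in the next lemma is what will save a logarithm.

\begin{lem}\label{step}
On $\mathcal E_k$ we have $q_k\le3$ and
\begin{gather}
|J_k\Lambda_k-J_{k-1}\Lambda_{k-1}+J_kd_k|\le b_k|J_{k-1}\Lambda_{k-1}|+\frac{C|J_k|q_k}{v_k\ell_k},\label{rec}\\
\E_{k-1}|d_k|^2\le\frac{Cq_k^2}{v_k^2\ell_k},\qquad|\E_{k-1}d_k|\le\frac{Cq_k}{v_k\ell_k}.\label{noise}
\end{gather}
\end{lem}

\begin{proof}
On $\mathcal E_k$ we have $|f|\ge|\omega|/2$ and $\im f/v_k\le\frac32|\omega|^2/\ell_k$. By \eqref{pick} this gives $|f'/f|\le3\sigma/v_k$ and $Y_k\le3N_k$. Together with \eqref{J} we obtain
\[
\ell_k^{-1}\le\sigma^2\le2q_k^2,\qquad q_k^2\le1+3+\tfrac32 .
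\]
The spectral theorem and the bound $\big|J_k-\ell_k/|\omega|^2\big|=2\sigma k/|\omega|^2\le2\sigma$ yield
\[
2v_k^2\Tr|\R|^4=\frac{\im f}{v_k}-\re f'
\le\Big|\frac{|\omega|^2}{\ell_k}-\frac1{J_k}\Big|+\frac{Y_k}{v_k^2}
\le\frac{|\omega|^2}{\ell_k}\Big(\frac{2\sigma}{|J_k|}+\frac{Y_k}{N_k}\Big).
\]
Therefore
\begin{equation}\label{traces}
\Tr|\R|^4\le\frac{|\omega|^2q_k^2}{v_k^2\ell_k},\qquad
\Tr|\R|^3\le\big(\Tr|\R|^2\,\Tr|\R|^4\big)^{1/2}\le\frac{C|\omega|^2q_k}{v_k\ell_k}.
\end{equation}

By \eqref{seg} and \eqref{traces}, Taylor's formula for $f_k(z_{k-1})$ to orders zero and one gives
\[
\Lambda_{k-1}=f-\omega+O\Big(\frac\sigma{v_k}\Big),\qquad
\Lambda_{k-1}=f-\omega-\frac{f'}\omega+O\Big(\frac{q_k}{v_k\ell_k}\Big).
\]
By \eqref{schur}, $\Lambda_k=f-\omega-f'/f-d_k$. Subtract the second expansion, and then use the first one with $|f'/(\omega f)|\le3/\ell_k$:
\[
\Lambda_k-\Lambda_{k-1}+d_k=\frac{f'}{\omega f}(f-\omega)+O\Big(\frac{q_k}{v_k\ell_k}\Big)
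=\frac{f'}{\omega f}\Lambda_{k-1}+O\Big(\frac{q_k}{v_k\ell_k}\Big).
\]
Since $|\omega J_k|\ge\im\omega\ge v_k$,
\[
\Big|\frac{f'}{\omega f}-\frac1{\omega^2J_k}\Big|
=\frac1{|\omega f|}\Big|f'-\frac1{J_k}+\frac{\omega-f}{\omega J_k}\Big|\le\frac{2Y_k}{\ell_kN_k}=\frac{b_k}2 .
\]
Now \eqref{rec} follows on multiplying by $J_k$, because $J_k+\omega^{-2}=J_{k-1}$ and $|J_k|\le2|J_{k-1}|$.

To prove \eqref{noise}, put $\eta=S/f-1$. Then
\[
\eta'=\frac{S'-f'}f-\eta\frac{f'}f=(1+\eta)d_k,\qquad\E_{k-1}\eta'=0 .
\]
By \eqref{mom} and \eqref{traces}, $\E_{k-1}|\eta|^2\le C/\ell_k$ and $\E_{k-1}|\eta'|^2\le Cq_k^2/(v_k^2\ell_k)$. If $|\eta|\le\frac12$, then $|d_k|\le2|\eta'|$. Otherwise $|\eps_{k1}|$ or $|\eps_{k2}|$ exceeds $|\omega|/8$. By \eqref{mom}, this has conditional probability at most
\[
CD_k|\omega|^{-2}+C\ell_k^{-2}\le Cq_k^2/\ell_k,
\]
and in this case we use $|d_k|\le2/v_k$. This proves the first bound in \eqref{noise}. The second follows from $\E_{k-1}d_k=-\E_{k-1}(\eta d_k)$ and the Cauchy--Schwarz inequality.
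\end{proof}

\subsection{Estimation of the tail of $\Lambda_m$}
Chebyshev's inequality bounds $\Pr\{v|\Lambda_m(z)|>t\}$ by $A^2t^{-2}$. Any improvement of the exponent will do.

\begin{lem}\label{tail}
If $v\im\omega_m(z)\ge t\ge24$, then $\Pr\{v|\Lambda_m(z)|>t\}\le CA^2t^{-49/24}$.
\end{lem}

\begin{proof}
Put
\[
L_k=\frac{v_mJ_k}{J_m}\Lambda_k,\qquad
\xi_k=\frac{v_mJ_k}{J_m}(d_k-\E_{k-1}d_k)\mathbb I_{\mathcal E_k},\qquad
\delta_k=\rho_kq_k\mathbb I_{\mathcal E_k}.
\]
Then $L_0=0$ and $L_m=v\Lambda_m(z)$. By \eqref{J} and Lemma \ref{step}, $\delta_k\le3$, the $\xi_k$ are martingale differences with $|\xi_k|\le4$ and $\E_{k-1}|\xi_k|^2\le C\delta_k/\ell_k$, and for a constant $C_1=C_1(\mu_4)$,
\begin{equation}\label{Lrec}
|L_k-L_{k-1}+\xi_k|\le b_k|L_{k-1}|+C_1\delta_k/\ell_k\qquad\text{on }\mathcal E_k .
\end{equation}
Define
\[
Z=\sum_{k=1}^m\frac{\delta_k}{\ell_k},\qquad
M=\max_{k\le m}\Big|\sum_{j\le k}\xi_j\Big|+C_1Z,\qquad B=\sum_{k=1}^mb_k .
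\]

We claim that $Me^B\le t/8$ implies $|L_m|\le t/8$. Suppose inductively that $\mathcal E_1,\dots,\mathcal E_{k-1}$ hold and $|L_{k-1}|\le t/8$. By \eqref{J}, $|\Lambda_{k-1}|\le t/(4v_m)\le\frac14\im\omega$. By \eqref{seg} and $N_k\ge24$,
\[
|f_k-\omega|\le|\Lambda_{k-1}|+\frac{4\im f_k}{N_k}\le\frac{\im\omega}4+\frac{\im\omega+|f_k-\omega|}6 ,
\]
so $\mathcal E_k$ holds. Summing \eqref{Lrec} gives $|L_j|\le M+\sum_{i\le j}b_i|L_{i-1}|$ for $j\le k$. Hence $|L_k|\le M\prod_{i\le k}(1+b_i)\le t/8$, which proves the claim.

Next we bound $M$. Both $\rho_k\sigma/|J_k|$ and $1/N_k$ are at most $\ell_m/\ell_k$. Thus \eqref{Y} and Lemma \ref{diag} give
\[
\E\delta_k^4\le9\E\delta_k^2\le C\Big(\frac{\ell_m}{\ell_k}+\frac A{N_k}+\frac{\ell_k}{|\omega|^2}\Big)
\le CA\Big(\frac{\ell_m}{\ell_k}+\frac{\ell_k}{\ell_0}\Big).
\]
By Minkowski's inequality,
\[
\|Z\|_4\le CA^{1/4}\sum_{k=1}^m\frac1{\ell_k}\Big(\Big(\frac{\ell_m}{\ell_k}\Big)^{1/4}+\Big(\frac{\ell_k}{\ell_0}\Big)^{1/4}\Big)\le CA^{1/4}.
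\]
Since $\sum_k\E_{k-1}|\xi_k|^2\le CZ$, Burkholder's inequality (Lemma \ref{burk}) now gives $\E M^4\le CA$.

Finally we bound $B$. If $N_k\le t^{49/48}$, then $\ell_m\le\ell_k\le t^{1/48}\ell_m$. As $b_k\le12/\ell_k$, these indices contribute at most $12+\frac14\log t$ to $B$. By \eqref{Y}, the contribution $B'$ of the other indices satisfies
\[
\|B'\|_2\le\sum_{k:\,\sigma^2\ell_k>t^{49/48}}\frac{20A}{\sigma^2\ell_k^2}\le40At^{-49/48}.
\]
If $B'\le1$, then $e^B\le e^{13}t^{1/4}$. Therefore
\[
\Pr\{|L_m|>t\}\le\Pr\{B'>1\}+\Pr\{8e^{13}M>t^{3/4}\}\le CA^2t^{-49/24}+CAt^{-3}.\qedhere
\]
\end{proof}

\subsection{Estimation of $A$}
Let now $z$ be any point with $v>0$, and let $1\le m\le n$ and $t\ge24$. If $v\im\omega_m(z)<t$, choose $z^*=u+iy$ with $y>v$ and $y\im\omega_m(z^*)=t$. Applying \eqref{vert} to $\omega_m$ and to $\omega_m+\Lambda_m$, we get
\[
v|\Lambda_m(z)|\le2y|\Lambda_m(z^*)|+2t .
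\]
So Lemma \ref{tail}, used at $z$ or at $z^*$, shows that $\Pr\{v|\Lambda_m(z)|>4t\}\le CA^2t^{-49/24}$ in all cases. Integrating this bound over $t\ge T$, for any $T\ge24$, gives
\[
v^2\E|\Lambda_m(z)|^2\le16T^2+CA^2T^{-1/24}.
\]
Fix $T=T(\mu_4)$ with $CT^{-1/24}\le\frac14$, and take the supremum over $m$ and $z$. We obtain $A\le1+4T+A/2$. Since $A$ is finite, $A\le2+8T$, and Theorem \ref{local} is proved.\qed

\section{Proof of Theorems \ref{phase} and \ref{main}}
We use the notation of Section \ref{line} with $m=n$, and we now know that $A\le C$. Let $\Psi_k(\zeta)$ be the sum of $\arg(\zeta-\lambda)$ over the eigenvalues $\lambda$ of $\X_k$. Then $\Psi_k(\zeta)-\Psi_{k-1}(\zeta)=\arg S_k(\zeta)$. Indeed, the two sides are continuous in the upper half-plane, agree modulo $2\pi$ by \eqref{schur}, and tend to $\pi/2$ as $\zeta\to i\infty$. Hence
\begin{equation}\label{tele}
\Psi_n(z)=\sum_{k=1}^n(\arg S_k+T_k),\qquad T_k=\Psi_{k-1}(z_k)-\Psi_{k-1}(z_{k-1}).
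\end{equation}
We compute the expectation of each term up to an error $O(r_k)$, where
\[
r_k=\frac1{|\omega|^2}+\frac1{\ell_kN_k}+\frac1{\ell_k^{3/2}} .
\]
Since $|\omega|^2>n$ and $\ell_n\ge N_n\ge2$, we have $\sum_kr_k\le C$. By \eqref{Y} and Lemma \ref{diag},
\begin{equation}\label{inputs}
\frac{\E|f_k-\omega|^2+\E D_k}{|\omega|^2}\le Cr_k,\qquad
\frac{\E f_k'}{\omega^2}=\frac1{\omega^2-k}+O(r_k),\qquad\|\im f_k\|_2\le C\im\omega .
\end{equation}

\subsection{Estimation of $\E\arg S_k$}
Write $w=S/\omega-1=w_1+w_2$, where $w_1=(f-\omega+\eps_{k1})/\omega$ and $w_2=\eps_{k2}/\omega$. Use the Taylor series of $\log(1+w)$ if $|w|\le\frac12$, and $|\arg S-\arg\omega|<\pi$ otherwise. This gives
\[
\Big|\arg S-\arg\omega-\im\Big(w-\frac{w^2}2\Big)\Big|\le C\min\{|w|^2,|w|^3\}\le C(|w_1|^2+|w_2|^3).
\]
By \eqref{mom} and \eqref{inputs}, $\E|w_1|^2\le Cr_k$ and $\E|w_2|^3\le C\ell_k^{-3/2}$. The entries of row $k$ are independent and centered, so $\E_{k-1}(w_1w_2)=0$ and
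\[
\E_{k-1}w=\frac{f-\omega}\omega,\qquad
\E_{k-1}w_2^2=\frac2{\omega^2}\sum_{i\ne j}[\R]_{ij}^2=\frac{2f'+O(D_k)}{\omega^2}.
\]
It follows that
\begin{equation}\label{argS}
\E\arg S_k=\arg\omega+\im\Big(\frac{\E f-\omega}\omega-\frac1{\omega^2-k}\Big)+O(r_k).
\end{equation}

\subsection{Estimation of $\E T_k$}
The logarithmic derivative of $\det(\zeta-\X_{k-1})$ is $\zeta-f_k(\zeta)$. Expanding it at $z_k$ and using \eqref{seg}, we find
\[
T_k=\im\int_{z_{k-1}}^{z_k}(\zeta-f_k(\zeta))\,d\zeta
=\im\Big(\frac{z_k-f}\omega-\frac{1-f'}{2\omega^2}\Big)+O\Big(\frac{\Tr|\R|^3}{|\omega|^3}\Big).
\]
Since $\Tr|\R|^3\le\im f/v_k^2$, relations \eqref{inputs} give
\begin{equation}\label{move}
\E T_k=\im\Big(\frac{k-\frac12}{\omega^2}-\frac{\E f-\omega}\omega+\frac1{2(\omega^2-k)}\Big)+O(r_k).
\end{equation}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{phase}]
The terms containing $\E f$ in \eqref{argS} and \eqref{move} cancel. So \eqref{tele} yields
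\[
\E\Psi_n(z)=\im\Big(n\log\omega+\frac{n^2}{2\omega^2}\Big)-\frac12\sum_{k=1}^n\im\frac1{\omega^2-k}+O(1).
\]
The function $x\mapsto|\im(\omega^2-x)^{-1}|$ on $[0,n]$ is unimodal, is bounded by $1/\ell_n\le\frac12$, and has integral at most $\pi$. Hence the last sum is at most $\pi+1$ in absolute value. Moreover,
\[
n\log\omega_n(z)+\frac{n^2}{2\omega_n(z)^2}=n\int\log(z-\sqrt n\,x)\,dG(x),
\]
because by \eqref{quad} both sides have derivative $n/\omega_n(z)$, and both equal $n\log z+o(1)$ at infinity. Since $\E\Psi_n(z)=n\int\arg(z-\sqrt n\,x)\,dF_n(x)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a real $x_0$ and put $u=\sqrt n\,x_0$. By \eqref{quad}, $v\le\im\omega_n(u+iv)\le v+\sqrt n$, so we can choose $z=u+iv$ with $v\im\omega_n(z)=2$. Put $\lambda=\sqrt n\,x$ in Lemma \ref{pleijel}, integrate against $n\,dF_n(x)$ and against $n\,dG(x)$, and subtract. This gives
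\[
\pi n|F_n(x_0)-G(x_0)|\le\Big|n\int\arg(z-\sqrt n\,x)\,d(F_n-G)(x)\Big|+(1+\pi)v|\E\Lambda_n(z)|+2\pi v\im\omega_n(z).
\]
The right-hand side is at most $C$ by Theorems \ref{phase} and \ref{local}.
\end{proof}

\section{Appendix}
The first lemma is the case $\Phi(x)=x^4$ of \cite[Theorem 21.1]{Bu}, applied to real and imaginary parts.

\begin{lem}[Burkholder]\label{burk}
There is an absolute constant $K$ such that, for complex martingale differences $\xi_1,\dots,\xi_m$ with respect to a filtration $(\mathfrak M_k)$,
\[
\E\max_{k\le m}\Big|\sum_{j\le k}\xi_j\Big|^4\le K\,\E\Big(\sum_k\E(|\xi_k|^2\mid\mathfrak M_{k-1})\Big)^2+K\,\E\max_k|\xi_k|^4 .
\]
\end{lem}

The other two lemmas are classical, and we include their short proofs.

\begin{lem}\label{forms}
Let $x_j$ be independent real random variables with $\E x_j=0$, $\E x_j^2=1$ and $\E x_j^4\le\mu_4$. For every complex symmetric matrix $(a_{ij})$,
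\[
\E\Big|\sum_ja_{jj}(x_j^2-1)\Big|^2\le\mu_4\sum_j|a_{jj}|^2,\qquad
\E\Big|\sum_{i\ne j}a_{ij}x_ix_j\Big|^4\le C\Big(\sum_{i\ne j}|a_{ij}|^2\Big)^2 .
\]
\end{lem}

\begin{proof}
The first sum has orthogonal terms. Lemma \ref{burk} and Minkowski's inequality give $\|\sum\xi_k\|_4^2\le C\sum\|\xi_k\|_4^2$ for martingale differences. Using this twice,
\[
\Big\|\sum_jx_j\sum_{i<j}a_{ij}x_i\Big\|_4^2\le C\sum_j\Big\|\sum_{i<j}a_{ij}x_i\Big\|_4^2\le C\sum_{i<j}|a_{ij}|^2 .\qedhere
\]
\end{proof}

\begin{lem}[Pleijel]\label{pleijel}
For real $\lambda$ and $z=u+iv$ with $v>0$,
\[
\Big|\pi\mathbb I_{\{\lambda>u\}}-\arg(z-\lambda)-\re\frac v{\lambda-z}\Big|\le\pi\im\frac v{\lambda-z}.
\]
\end{lem}

\begin{proof}
Let $\alpha=\arg(z-\lambda)$. Then $v/(\lambda-z)=-\sin\alpha\cos\alpha+i\sin^2\alpha$, and $\lambda>u$ exactly when $\alpha>\pi/2$. The left-hand side equals $\int_0^\alpha2\sin^2\theta\,d\theta$ if $\alpha\le\pi/2$, and $\int_\alpha^\pi2\sin^2\theta\,d\theta$ otherwise. In both cases it is at most $\pi\sin^2\alpha$.
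\end{proof}

\end{document}
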